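# A short proof of the Bush–Zhao bipartite tiling theorem, with a quadratic constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a bipartite graph on $h$ vertices with $\mathrm{hcf}(H)=1$. Bush and Zhao proved that a large balanced bipartite graph on $2n$ vertices, where $h\mid 2n$, has an $H$-factor if its minimum degree is at least $(1-1/\chi_{cr}(H))n+4h^3$. We give a short, self-contained proof that uses no regularity lemma, blow-up lemma, absorbing set or almost-perfect tiling. It also lowers the additive constant to $h^2$, which is the best possible order of magnitude.

## 1. Introduction

An *$H$-factor* of a graph is a family of disjoint copies of $H$ covering all its vertices. Throughout, $H$ is a bipartite graph with $h$ vertices and at least one edge. Its components $C_i$ have colour classes of sizes $u_i\le w_i$. Put
$$c_i=w_i+u_i,\quad d_i=w_i-u_i,\quad u=\sum u_i,\quad w=\sum w_i,\quad d=w-u.$$
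The *critical chromatic number* of $H$ is $\chi_{cr}(H)=h/w$, and we write
$$\rho=1-1/\chi_{cr}(H)=u/h.$$

Following Kühn and Osthus [5], we say that $\mathrm{hcf}(H)=1$ if the $c_i$ have greatest common divisor $1$ and the numbers $\sum\pm d_i$ have greatest common divisor $1$ or $2$. We assume this from now on. Then $\gcd(d_i)$ is $1$ or $2$. It cannot be $2$, since $d_i\equiv c_i\pmod 2$. Thus
$$\gcd(c_i)=\gcd(d_i)=1\qquad\text{and}\qquad 1\le u<w. \tag{1}$$

**Theorem 1.** *Let $H$ be a bipartite graph on $h$ vertices with $\mathrm{hcf}(H)=1$, and let $m$ be sufficiently large. Every bipartite graph $G$ with classes of size $n=mh/2$ and*
$$\delta(G)\ge\Big(1-\frac1{\chi_{cr}(H)}\Big)n+h^2$$
*has an $H$-factor.*

### Previous results

Kühn and Osthus [5] determined the minimum degree threshold for $H$-factors in general graphs up to an additive constant. For balanced bipartite host graphs, Zhao [10] determined the threshold for $K_{s,s}$-factors and asked about other bipartite graphs.

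The main theorem of Bush and Zhao [1, Theorem 1.4] is Theorem 1 with a constant $c_1(H)$, where $h^2<c_1(H)\le 4h^3$, in place of $h^2$. They also showed that the coefficient of $n$ is optimal. Their proof uses the regularity lemma, a decomposition into super-regular pairs with a prescribed size ratio, the blow-up lemma, and an extremal analysis with several subcases. I know of no other proof.

Martin, Mycroft and Skokan [8] proved an asymptotic analogue for three or more classes, also by regularity. Lang [6] gave a regularity-free framework for tilings, based on absorption. It applies to hypotheses inherited by random samples, such as degree conditions with a linear error term.

### What is new

1. **An exchange argument** (Proposition 4) finds an $H$-factor in any large dense graph, of order divisible by $h$, whose ratio $\Delta/\delta$ is bounded away from $w/u$ from below. It shows directly that a maximum tiling is perfect, by re-tiling a bounded number of tiles.
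2. **An alternating-path argument** finds either such a spanning subgraph of $G$ or a sparse pair of sets. An optimal choice of the pair supplies the degree bounds needed to finish, with no further cases.
3. **The constant** drops from cubic to quadratic. Section 5 shows that a bound in terms of $h$ alone cannot be improved by more than a factor $8+o(1)$ for odd $h$.

The only result used without proof is Hoeffding's inequality. We do not treat the separate theorem of [1] on almost-perfect tilings.

Several ingredients are borrowed. Moving and flipping components of $H$ by Bézout's identity comes from [5, 1]. The use of sampling and Erdős's theorem [2] in place of regularity follows Lang [6]. Proposition 4 is related to a theorem of Kühn and Osthus [4] on nearly regular graphs, which leaves a constant number of vertices uncovered. The alternating-path argument is classical in factor theory (see [7]). Correcting sizes with stars comes from [10, 1], and the last step is the swapping argument of Sauer and Spencer [9].

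## 2. Tiling unions of bicliques

A *biclique* is a complete bipartite graph. Call a biclique of order $N$ *roomy* if $N\ge4h^3$ and each side has at least $\rho N+h(h-1)$ vertices. For sides of sizes $a$ and $b$, the condition on $a$ is equivalent to
$$wa-ub\ge h^2(h-1).$$

**Lemma 2.** *A vertex-disjoint union of roomy bicliques has an $H$-factor if its order is divisible by $h$.*

*Proof.* If nonnegative integers $g_i$ have greatest common divisor $1$ and sum $g$, then every integer $M$ can be written as
$$M=\sum x_ig_i\quad\text{with}\quad x_i\in\mathbb Z,\quad |x_i-M/g|\le g-1. \tag{2}$$
Indeed, choose $z_i\in\{0,\dots,g-1\}$ with $z:=\sum z_ig_i\equiv M\pmod g$, and put $x_i=z_i+(M-z)/g$. The bound holds because $z_i$ and $z/g$ both lie in $[0,g-1]$. By (1), we may apply this to the $c_i$ and to the $d_i$.

Suppose there are $r$ bicliques, of total order $mh$, and let $M_j$ be the total order of the first $j$. Write $M_j=\sum_i x_{ij}c_i$ as in (2), taking $x_{i0}=0$ and $x_{ir}=m$. It suffices to tile the $j$th biclique using $x_i:=x_{ij}-x_{i,j-1}$ copies of each $C_i$, since each component is then used exactly $m$ times in total.

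Let this biclique have order $N$ and smaller side of size $a$. Then $\sum x_ic_i=N$ and $|x_i-N/h|\le2(h-1)$. Put $s=a-\sum x_iu_i$. Since $\rho N+h(h-1)\le a\le N/2$ and $h-2u=d$,
$$d(h-1)\le s\le \frac{dN}{2h}+2u(h-1).$$
Write $s=\sum y_id_i$ as in (2), so that $|y_i-s/d|\le d-1$. Using $N\ge4h^3$, we get
$$0\le y_i\le\frac N{2h}+h(h-1)\le\frac Nh-2(h-1)\le x_i .$$
Place $y_i$ copies of $C_i$ with $w_i$ vertices on the smaller side, and the other $x_i-y_i$ copies with $u_i$ vertices there. This takes $\sum x_iu_i+\sum y_id_i=a$ vertices on that side and $N-a$ on the other, as required. ∎

## 3. The exchange argument

We need a classical theorem of Erdős [2], whose proof we include.

**Lemma 3.** *Fix positive integers $k,t$ and $\theta>0$, and let $m$ be large. Let $\Omega$ be an $m$-set, let $T_0\in\Omega$, and let $E\subseteq\Omega^k$ have $|E|\ge\theta m^k$. Then there are disjoint $t$-sets $\Omega_1,\dots,\Omega_k\subseteq\Omega\setminus\{T_0\}$ with $\Omega_1\times\dots\times\Omega_k\subseteq E$.*

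*Proof.* Choose $\omega_{i,s}\in\Omega$ uniformly and independently, for $i\in[k]$ and $s\in[t]$. Let $P_j$ be the probability that
$$(\omega_{1,s_1},\dots,\omega_{j,s_j},\omega_{j+1,1},\dots,\omega_{k,1})\in E\quad\text{for all }s_1,\dots,s_j\in[t].$$
Then $P_0\ge\theta$. Conditioning on all $\omega_{i,s}$ with $i\ne j$ and using convexity of $x\mapsto x^t$ gives $P_j\ge P_{j-1}^t$. So $P_k\ge\theta^{t^k}$. The probability that two choices coincide, or that one equals $T_0$, is at most $(kt)^2/m<\theta^{t^k}$. ∎

**Proposition 4.** *Fix $\eta>0$ and let $m$ be large. Let $F$ be a graph on $mh$ vertices with all degrees in $[p,q]$, where $wp-uq\ge\eta m$. Then $F$ has an $H$-factor.*

*Proof.* Take $k$ large in terms of $h$ and $\eta$, then $t$ a large multiple of $(kh)!$, and then $m$ large.

Partition $V(F)$ into $m$ *cells* of size $h$ so that as many cells as possible contain a copy of $H$. Suppose that a cell $T_0$ contains none. We will find a family of cells, including $T_0$, whose union has an $H$-factor. Repartitioning this union then contradicts the choice of partition.

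*Sampling.* Number the vertices of each cell from $1$ to $h$. Choose cells $T_1,\dots,T_k$ uniformly and independently. Their *pattern* is the graph on $\{0,\dots,k\}\times[h]$ that joins $(i,r)$ to $(j,s)$ when $i\ne j$ and the $r$th vertex of $T_i$ is adjacent to the $s$th vertex of $T_j$. Put $W=[k]\times[h]$, and let $D(x)$ be the number of neighbours in $W$ of a vertex $x$ of the pattern.

Condition on $T_i$, and let $v$ be its $r$th vertex. Then $D(i,r)$ is a sum of $k-1$ or $k$ independent variables in $[0,h]$, each with mean $\deg_F(v)/m$. By Hoeffding's inequality [3], it deviates from its mean by more than $k^{2/3}$ with probability at most $2\exp(-2k^{1/3}/h^2)$. So with probability at least $1/2$, all $(k+1)h$ vertices $x$ satisfy
$$kp/m-h-k^{2/3}\le D(x)\le kq/m+k^{2/3}.$$
In that event,
$$wD(x)-uD(y)\ge\eta k-hk^{2/3}-h^2\ge h^2\quad\text{for all }x,y, \tag{3}$$
and in particular $D(x)\ge h$ for all $x$.

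*Blowing up.* The number of possible patterns depends only on $k$ and $h$. So some pattern $R$ satisfying (3) occurs with probability at least $\theta=\theta(k,h)>0$. Lemma 3 gives disjoint families $\Omega_1,\dots,\Omega_k$, each of $t$ cells other than $T_0$, such that every member of $\Omega_1\times\dots\times\Omega_k$ has pattern $R$.

For $x=(i,r)\in W$, let $V_x$ be the set of $r$th vertices of the cells in $\Omega_i$. The $t$-sets $V_x$ partition the union of these $kt$ cells. Moreover, $V_x$ is completely joined to $V_y$ whenever $xy$ is an edge of $R[W]$.

*Re-tiling.* Split each $V_x$ into $D(x)$ equal parts $V_{xy}$, one for each neighbour $y\in W$ of $x$. The pairs $(V_{xy},V_{yx})$, one for each edge of $R[W]$, are disjoint bicliques covering the $kt$ cells.

Each vertex $z\in T_0$ is completely joined to some $V_x$, since $D(0,r)>0$ for every $r$. So $z$ can be added to the side $V_{yx}$ of any of the $D(x)\ge h$ bicliques $(V_{xy},V_{yx})$. Add the $h$ vertices of $T_0$ to different bicliques in this way.

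By (3), the side sizes $a,b$ of each resulting biclique satisfy, in either order,
$$wa-ub\ge\frac{wt}{D(x)}-\frac{ut}{D(y)}-u\ge\frac{th^2}{D(x)D(y)}-u\ge\frac t{k^2}-u.$$
As $t$ is large, all these bicliques are roomy. They partition a union of $kt+1$ cells that includes $T_0$, and Lemma 2 gives an $H$-factor of this union. ∎

## 4. Proof of Theorem 1

Let $G$ have classes $X$ and $Y$. Take $\varepsilon>0$ small in terms of $h$, and then $m$ large. Constants in $O(\cdot)$ depend only on $h$. Put
$$p=\lceil(u+\varepsilon^2)\varepsilon n\rceil,\qquad q=\lfloor w\varepsilon n\rfloor .$$
Then $\varepsilon n\le p<q\le h\varepsilon n$ and $\varepsilon^3m\le wp-uq=O(\varepsilon^3n)$. By Proposition 4, we may assume that $G$ has no spanning subgraph with all degrees in $[p,q]$.

For $A\subseteq X$ and $B\subseteq Y$, write $A'=X\setminus A$ and $B'=Y\setminus B$. Let $e(A,B)$ and $\bar e(A,B)$ count the edges and non-edges of $G$ between $A$ and $B$.

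### Step 1. A sparse pair

Among spanning subgraphs $F\subseteq G$ with $\Delta(F)\le q$, choose one maximising $\sum_v\min(\deg_F(v),p)$. Some vertex $x_0$, say in $X$, has $\deg_F(x_0)<p$. Direct the edges of $F$ from $Y$ to $X$, and the other edges of $G$ from $X$ to $Y$. Let $A\subseteq X$ and $B'\subseteq Y$ be the sets of vertices reachable from $x_0$, with $x_0\in A$.

Switching membership in $F$ along a directed path from $x_0$ to another vertex $v$ changes just two degrees. That of $x_0$ rises by one. That of $v$ rises by one if $v\in Y$ and falls by one if $v\in X$. By maximality, $F$-degrees therefore equal $q$ on $B'$ and are at most $p$ on $A$.

No arc leaves $A\cup B'$. So all $F$-edges at $B'$ end in $A$, and all edges of $G$ between $A$ and $B$ lie in $F$. Summing $F$-degrees over $A$ gives
$$p|A|-q|B'|-e(A,B)>0. \tag{4}$$

Now discard $F$, and choose $A\subseteq X$ and $B\subseteq Y$ to maximise the left side of (4). Adding or removing a single vertex cannot increase it. Since $p<q$, this implies:

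**(∗)** *Vertices in $A\cup B$ have at most $q$ neighbours in $A\cup B$. All other vertices have at least $p$ neighbours in $A\cup B$.*

### Step 2. The pairs $(A,B')$ and $(B,A')$ are nearly complete

By (4) we have $|A|>|B'|$, or equivalently $|B|>|A'|$. So $A$ and $B$ are nonempty, and (∗) and the minimum degree give $|A'|,|B'|\ge\rho n-q$. Thus all four sets have size at least $\rho n/2$.

Write $|A'|=\rho n+\alpha$, $|B'|=\rho n+\beta$ and $e=e(A,B)$. Then (4) becomes
$$e+p\alpha+q\beta<(wp-uq)n/h=O(\varepsilon^3n^2). \tag{5}$$
Since $\delta(G)\ge\rho n$, we also have
$$0\le\bar e(A,B')\le\beta|A|+e,\qquad 0\le\bar e(A',B)\le\alpha|B|+e. \tag{6}$$

By (6), $\alpha,\beta\ge-2e/(\rho n)$, so $p\alpha+q\beta\ge-e/2$. Hence (5) gives $e=O(\varepsilon^3n^2)$, and therefore $\alpha,\beta\ge-O(\varepsilon^3n)$. Using (5) again, with $p,q\ge\varepsilon n$, we obtain
$$|\alpha|,|\beta|=O(\varepsilon^2n). \tag{7}$$

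By (6), the pairs $(A,B')$ and $(B,A')$ have $O(\varepsilon^2n^2)$ non-edges. Call a vertex *bad* if it has more than $\sqrt\varepsilon\,n$ non-neighbours on the other side of its pair. There are $O(\varepsilon^{3/2}n)$ bad vertices. None lies in $A\cup B$, because by (∗) a vertex there has at most $\max(\alpha,\beta)+q=O(\varepsilon n)$ such non-neighbours.

### Step 3. Removing a few copies of $H$

A *star* will mean a copy of $K_{1,w}$. Put $\gamma=\min(\alpha,\beta)$, and let $s$ be the least nonnegative integer with $\gamma+s\ge h(h-1)$. By (7), $s=O(\varepsilon^2n)$.

We claim that $G[A\cup B]$ contains $2s$ disjoint stars, with $s$ centred in $A$ and $s$ centred in $B$. Suppose $s>0$, so that $h^2-\gamma>s+h-1\ge s+w$. Since $\delta(G)\ge\rho n+h^2$, one of the sets $A,B$ has the property that each of its vertices has at least $h^2-\gamma$ neighbours in the other. Thus $e\ge(s+w)\mu$, where $\mu=\min(|A|,|B|)$.

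By (∗), deleting at most $2sh$ vertices destroys at most $2shq\le s\mu$ of these edges. By (7), the number that survive is at least
$$w\mu>(w-1)\max(|A|,|B|).$$
So what remains contains a star centred on whichever side we wish. The claim follows by choosing the stars greedily.

Next, make each bad vertex the centre of a further disjoint star with leaves in $A\cup B$. This can be done greedily: each bad vertex has at least $\varepsilon n$ neighbours there by (∗), and only $O(\varepsilon^{3/2}n)$ vertices are used in total.

The leaves of any of our stars are not bad, so they have at least $\rho n/2-w\sqrt\varepsilon\,n$ common neighbours in $A'\cup B'$. Greedily add $u-1$ unused ones to each star. This gives disjoint copies of $K_{u,w}\supseteq H$ that cover all bad vertices. Delete them, and let $A_0,B_0,A_0',B_0'$ be what remains of the four sets.

Before the deletion, $w|B'|-u|A|=w\beta+u\alpha\ge h\gamma$. Each deleted copy changes this quantity as follows.

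- If its star is centred in $A$, it takes one vertex from $A$ and none from $B'$. The change is $+u$.
- If its star is centred in $B$, it takes $w$ vertices from $A$ and $u-1$ from $B'$. The change is $+w$.
- Otherwise it takes $w$ vertices from $A$ and $u$ from $B'$, or none from either. The change is $0$.

Therefore
$$w|B_0'|-u|A_0|\ge h(\gamma+s)\ge h^2(h-1),$$
and likewise $w|A_0'|-u|B_0|\ge h^2(h-1)$. The sets $A_0',B_0'$ have size $\rho n+O(\varepsilon^{3/2}n)$, while $A_0,B_0$ have the larger size $(1-\rho)n+O(\varepsilon^{3/2}n)$.

So the two bicliques obtained by adding all missing edges to $(A_0,B_0')$ and $(B_0,A_0')$ are roomy. Their total order is divisible by $h$. By Lemma 2, their union $K$ has an $H$-factor.

### Step 4. Avoiding the missing edges

Choose an $H$-factor $J$ of $K$ with as few edges outside $G$ as possible. Suppose a vertex $x$ lies on such an edge, and let $S$ be the side of the biclique in $K$ that contains $x$. No vertex of $K$ is bad, and $\Delta(J)\le h$. Hence:

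- at most $h\sqrt\varepsilon\,n$ vertices of $S$ are non-adjacent in $G$ to some $J$-neighbour of $x$;
- at most $h\sqrt\varepsilon\,n$ vertices of $S$ have a $J$-neighbour that is non-adjacent in $G$ to $x$.

Since $|S|\ge\rho n/2>2h\sqrt\varepsilon\,n$, some $x'\in S$ is of neither kind. Exchange the roles of $x$ and $x'$ in $J$. All edges at these two vertices now lie in $G$, and no other edge has changed. This contradicts the choice of $J$.

So $J\subseteq G$. Together with the copies removed in Step 3, it forms an $H$-factor of $G$. ∎

## 5. A quadratic constant is necessary

This section is not needed for Theorem 1.

**Proposition 5.** *For every odd $h\ge9$ there is a bipartite graph $H$ on $h$ vertices with $\mathrm{hcf}(H)=1$ and the following property. For all large even $m$, some bipartite graph with classes of size $n=mh/2$ has minimum degree $\rho n+(h-3)(h-9)/8$ and no $H$-factor.*

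*Proof.* Write $h=2r+5$, and let $H$ be the disjoint union of $K_{1,r+1}$ and $K_{1,r+2}$. The $c_i$ are $r+2$ and $r+3$, and the $d_i$ are $r$ and $r+1$, so $\mathrm{hcf}(H)=1$. Also $\rho n=m$. Put
$$a=m+\frac{r^2-r-2}{2}=\rho n+\frac{(h-3)(h-9)}8 .$$
The disjoint union of $K_{a,n-a-1}$ and $K_{n-a,a+1}$ is a balanced bipartite graph with minimum degree $a$. Its two small sides together form a set of $2m+r^2-r-1$ vertices.

Each of the $2m$ components of an $H$-factor would meet this set in exactly its centre or exactly its leaves. This would give $r^2-r-1=ir+j(r+1)$ for some integers $i,j\ge0$. Reducing modulo $r$ gives $j\ge r-1$, so the right side is at least $r^2-1$, a contradiction. ∎
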